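\documentclass[12pt,reqno]{amsart}

\usepackage{amssymb}
\usepackage{tikz}
\usepackage{hyperref}

\newcommand{\Gal}{\operatorname{Gal}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\Z}{\mathbb{Z}}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}[section]
\newtheorem{corollary}[proposition]{Corollary}
\newtheorem{lemma}[proposition]{Lemma}
\theoremstyle{definition}
\newtheorem*{remark*}{Remark}
\newtheorem{example}[proposition]{Example}

\begin{document}

\title[Square power classes for biquadratic extensions]{A short proof of the decomposition of square power classes for biquadratic extensions}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
Let $K/F$ be a biquadratic extension in characteristic different from $2$. Chemotti, Min\'a\v{c}, Schultz and Swallow proved that the Galois module $K^\times/K^{\times 2}$ is a direct sum of indecomposables of at most nine types. We give a short, self-contained proof of their theorem. The only arithmetic input is a pair of elementary norm computations, and the rest is linear algebra.
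\end{abstract}

\maketitle

\parskip=6pt plus 2pt minus 2pt

\section{Introduction}

\subsection{Background and Motivation}

If $K/F$ is a Galois extension and $p$ is a prime, then $K^\times/K^{\times p}$ is a module over $\F_p[\Gal(K/F)]$. When $K$ contains a primitive $p$th root of unity, its submodules classify those elementary $p$-abelian extensions of $K$ which are Galois over $F$. Restrictions on this module are therefore restrictions on absolute Galois groups. For cyclic extensions of $p$-power degree the module was determined in \cite{MS,MSS}, and very few kinds of summand turn out to occur.

The smallest non-cyclic case is the Klein $4$-group with $p=2$, where there are already infinitely many indecomposable modules \cite[Theorem 4.3.3]{Benson}. Chemotti, Min\'a\v{c}, Schultz and Swallow \cite{CMSS} showed that nine of them suffice to build $K^\times/K^{\times 2}$. The sequel \cite{CMNSST} starts from their construction and expresses the multiplicities through the Brauer group.

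The proof in \cite{CMSS}, which is the only published one we know, works upward from the fixed submodule. It builds one submodule over the classes coming from $F$, and a second one, in six cases, over the remaining fixed classes. It then shows that the two generate everything by treating each type of cyclic submodule in turn. Along the way it uses the solvability criteria for $\Z/4\Z$ and $D_4$ embedding problems and two forms of Hilbert 90 for biquadratic extensions.

Here we work downward from the norm map $\nu:K^\times/K^{\times 2}\to F^\times/F^{\times 2}$. Once a free summand is removed, the kernel of $\nu$ has codimension at most $2$, and a well-chosen complement to the kernel generates the exceptional summand. What remains lies in the kernel, and is therefore spanned by elements that are fixed by an involution. Any module with this property can be decomposed by choosing a basis adapted to three subspaces. Since we only ever pass to complements, no separate spanning argument is needed. Since the exceptional generators are chosen directly, we never have to lift a fixed class, and so neither embedding problems nor the biquadratic forms of Hilbert 90 are needed.

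\subsection{Statement of Main Result}

We follow the notation of \cite{CMSS}. Let $\operatorname{char}(F)\neq 2$, and let $K=F(\sqrt{a_1},\sqrt{a_2})$ have degree $4$ over $F$. Its Galois group $G$ is generated by $\sigma_1$ and $\sigma_2$, where $\sigma_i$ negates $\sqrt{a_i}$ and fixes the other square root. Put $a_3=a_1a_2$ and $K_i=F(\sqrt{a_i})$. The fields $K_1,K_2,K_3$ correspond to the subgroups
$$H_1=\langle\sigma_2\rangle,\qquad H_2=\langle\sigma_1\rangle,\qquad H_3=\langle\sigma_1\sigma_2\rangle.$$
Set also $H_0=\{\mathrm{id}\}$, $H_4=G$ and $\overline{G_i}=G/H_i$. The modules $\Omega^{\pm n}$ are defined in Section \ref{sec:primer}.

\begin{theorem}[{\cite[Theorem 1]{CMSS}}]\label{th:main}
The $\F_2[G]$-module $J(K)=K^\times/K^{\times 2}$ has a decomposition
$$J(K)\simeq X\oplus Y_0\oplus Y_1\oplus Y_2\oplus Y_3\oplus Y_4\oplus Z_1\oplus Z_2$$
in which
\begin{itemize}
\item $X$ is one of $\{0\}$, $\F_2$, $\F_2\oplus\F_2$, $\Omega^{-1}$, $\Omega^{-2}$, $\Omega^{-1}\oplus\Omega^{-1}$;
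\item $Y_i$ is a direct sum of copies of $\F_2[\overline{G_i}]$, for $0\le i\le 4$; and
\item $Z_i$ is a direct sum of copies of $\Omega^i$, for $i=1,2$.
\end{itemize}
\end{theorem}

\begin{remark*}
We place all trivial summands in $Y_4$, so the options $\F_2$ and $\F_2\oplus\F_2$ for $X$ will not be needed. No module or vector space below is assumed to be finite-dimensional.
\end{remark*}

\subsection{Outline of paper}

Section \ref{sec:primer} sets up notation for modules and splits off free summands. Section \ref{sec:fixed} decomposes the modules that are spanned by their $H_i$-fixed parts. Section \ref{sec:norm} contains the two norm computations, and Section \ref{sec:proof} proves Theorem \ref{th:main}. Section \ref{sec:examples}, which is not part of the proof, shows how to read off $X$ from norms.

\subsection{Acknowledgements}

Several ingredients come from earlier work, although we prove everything that we use. The subspaces $B,C,D,V$ of Section \ref{sec:fixed} are modelled on those of \cite[\S3]{CMSS}, and the analysis of three subspaces goes back to Dedekind \cite{Dedekind}. Lemma \ref{le:free} is a standard consequence of the self-injectivity of group algebras. Lemma \ref{le:kernel} is also known: it is a degree-one piece of the exact sequences for biquadratic extensions studied by Merkurjev and Tignol \cite{MT} (see also \cite{Positselski}). Lemma \ref{le:relation} recasts the calculation behind \cite[Lemma 4.3]{CMSS}, and the dichotomy in Section \ref{sec:proof} corresponds to the one between the last two cases of \cite[Theorem 3]{CMSS}. The norm to $F$ is already used to detect an exceptional summand in the cyclic case \cite{MSS}.

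\section{A Primer on Modules for the Klein $4$-Group}\label{sec:primer}

We write all modules additively, including groups of square classes, and $M^H$ denotes the part of $M$ fixed by a subgroup $H$. Put
$$x=1+\sigma_1,\qquad y=1+\sigma_2.$$
Then $\F_2[G]$ has basis $1,x,y,xy$, with $x^2=y^2=0$ and $xy=\sum_{g\in G}g$. An element of $M$ lies in $M^G$ exactly when it is killed by $x$ and $y$. In particular, $xyM=0$ implies $xM+yM\subseteq M^G$.

For $n\geq 1$, the modules $\Omega^{-n}$ and $\Omega^n$ are defined as follows (see Figure \ref{fig:omega}).
\begin{itemize}
\item $\Omega^{-n}$ has basis $\alpha_1,\dots,\alpha_n,\beta_1,\dots,\beta_{n+1}$. The $\beta_i$ are fixed, $x\alpha_i=\beta_{i+1}$, and $y\alpha_i=\beta_i$.
\item $\Omega^{n}$ has basis $\gamma_1,\dots,\gamma_{n+1},\delta_1,\dots,\delta_n$. The $\delta_i$ are fixed, $x\gamma_i=\delta_i$, and $y\gamma_i=\delta_{i-1}$, where $\delta_0=\delta_{n+1}=0$.
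\end{itemize}

\begin{figure}[ht]
\begin{tikzpicture}[scale=1]
\node (a1) at (1,0) {$\alpha_1$};
\node (a2) at (3,0) {$\alpha_2$};
\node (b1) at (0,-1.3) {$\beta_1$};
\node (b2) at (2,-1.3) {$\beta_2$};
\node (b3) at (4,-1.3) {$\beta_3$};
\draw[->] (a1) -- node[left] {\tiny $y$} (b1);
\draw[->] (a1) -- node[left] {\tiny $x$} (b2);
\draw[->] (a2) -- node[right] {\tiny $y$} (b2);
\draw[->] (a2) -- node[right] {\tiny $x$} (b3);
\node (c1) at (6,0) {$\gamma_1$};
\node (c2) at (8,0) {$\gamma_2$};
\node (c3) at (10,0) {$\gamma_3$};
\node (d1) at (7,-1.3) {$\delta_1$};
\node (d2) at (9,-1.3) {$\delta_2$};
\draw[->] (c1) -- node[left] {\tiny $x$} (d1);
\draw[->] (c2) -- node[left] {\tiny $y$} (d1);
\draw[->] (c2) -- node[right] {\tiny $x$} (d2);
\draw[->] (c3) -- node[right] {\tiny $y$} (d2);
\end{tikzpicture}
\caption{The modules $\Omega^{-2}$ (left) and $\Omega^2$ (right)}\label{fig:omega}
\end{figure}

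\begin{lemma}\label{le:free}
Every $\F_2[G]$-module $J$ can be written as $P\oplus M$ with $P$ free and $xyM=0$.
\end{lemma}

\begin{proof}
Choose a subspace $E\subseteq J$ that $xy$ maps bijectively onto $xyJ$, and choose a linear projection $\pi:J\to xyJ$. Define $\Phi:J\to(xyJ)^4$ by
$$\Phi(m)=\bigl(\pi(xym),\ \pi(ym),\ \pi(xm),\ \pi(m)\bigr).$$
Its kernel $M=\{m:\pi(\F_2[G]m)=0\}$ is a submodule, and $xyM=0$ because $\pi(xym)=xym$. The map
$$E^4\to(xyJ)^4,\qquad (e_0,e_1,e_2,e_3)\mapsto\Phi(e_0+xe_1+ye_2+xye_3)$$
is triangular with $xy:E\to xyJ$ in each diagonal position, so it is bijective. Hence $P=\F_2[G]E$ is free on a basis of $E$, and $J=P\oplus M$.
\end{proof}

\section{Modules spanned by their $H_i$-fixed parts}\label{sec:fixed}

Six of the nine summand types arise from the following statement, in which fields play no role.

\begin{proposition}\label{pr:fixed}
If an $\F_2[G]$-module $Y$ satisfies $Y=Y^{H_1}+Y^{H_2}+Y^{H_3}$, then it is a direct sum of copies of $\Omega^1$, $\Omega^2$, $\F_2[\overline{G_1}]$, $\F_2[\overline{G_2}]$, $\F_2[\overline{G_3}]$ and $\F_2$.
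\end{proposition}

\begin{proof}
The element $xy=\sum_{g\in G} g$ kills each $Y^{H_i}$, so $xyY=0$. Thus we have a linear map
$$\partial:Y\to Y^G\times Y^G,\qquad \partial(m)=(xm,ym),$$
with kernel $Y^G$. Let $L$ be its image. We will find compatible bases of $Y^G$ and $L$. Consider the following subspaces of $Y^G$:
$$B=\{s:(s,0)\in L\},\quad C=\{s:(0,s)\in L\},\quad D=\{s:(s,s)\in L\}.$$
An element of two of them lies in the third, so any two have the same intersection $V$. Since $1+\sigma_1\sigma_2=x+y+xy$, the spaces $Y^{H_1},Y^{H_2},Y^{H_3}$ are the kernels of $y$, $x$, $x+y$. The hypothesis therefore gives
\begin{equation}\label{eq:span}
L=\{(b,0)+(0,c)+(d,d): b\in B,\ c\in C,\ d\in D\}.
\end{equation}

Take a basis $\mathcal V$ of $V$, and extend it by elements $d_j$ to a basis of $D\cap(B+C)$. Write $d_j=b_j+c_j$ with $b_j\in B$ and $c_j\in C$. If a sum of $b_j$'s lies in $V$, then the corresponding sum of $d_j$'s lies in $C\cap D=V$. So the $b_j$ are independent modulo $V$, and likewise so are the $c_j$. We can therefore choose bases
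$$\mathcal V\sqcup\{b_j\}\sqcup\mathcal B\ \text{ of }B,\qquad
\mathcal V\sqcup\{c_j\}\sqcup\mathcal C\ \text{ of }C,\qquad
\mathcal V\sqcup\{d_j\}\sqcup\mathcal D\ \text{ of }D.$$
As $B\cap C=V$, the union of the first two is a basis of $B+C$. As $\mathcal D$ is a basis of $D$ modulo $D\cap(B+C)$, adjoining it gives a basis of $B+C+D$. Extend this by a set $\mathcal E$ to a basis of $Y^G$. The resulting basis is the first column of the following table.
$$
\renewcommand{\arraystretch}{1.25}
\begin{array}{l|l|l}
\text{basis of }Y^G&\text{basis of }L&\text{summand}\\ \hline
v\in\mathcal V&(v,0),\ (0,v)&\Omega^1\\
b_j,\ c_j&(b_j,0),\ (c_j,b_j),\ (0,c_j)&\Omega^2\\
b\in\mathcal B&(b,0)&\F_2[\overline{G_1}]\\
c\in\mathcal C&(0,c)&\F_2[\overline{G_2}]\\
d\in\mathcal D&(d,d)&\F_2[\overline{G_3}]\\
e\in\mathcal E&\text{none}&\F_2
\end{array}
$$
The second column is independent because the first is. It lies in $L$ and spans $L$, by (\ref{eq:span}) and the identities
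$$(v,v)=(v,0)+(0,v),\qquad (d_j,d_j)=(b_j,0)+(c_j,b_j)+(0,c_j).$$
Choose a preimage under $\partial$ of each pair in the second column. Together with the first column, these preimages form a basis of $Y$. The table partitions this basis into blocks, one for each $v$, $j$, $b$, $c$, $d$ and $e$. Since $\partial$ records the action of $x$ and $y$, each block spans a submodule of the type shown in the third column.
\end{proof}

\section{Two properties of the norm}\label{sec:norm}

Write $[\gamma]$ for a class in $J(K)$ and $[f]_F$ for a class in $F^\times/F^{\times2}$. We use the elementary fact that the classes of $F$ which become trivial in $K_i$ form the subspace $\langle[a_i]_F\rangle$, while those which become trivial in $K$ form the two-dimensional subspace
$$A=\langle[a_1]_F,[a_2]_F\rangle.$$
The norm induces a linear map
$$\nu:J(K)\to F^\times/F^{\times2},\qquad \nu([\gamma])=[N_{K/F}(\gamma)]_F.$$
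Conjugate elements have the same norm, and $xy[\gamma]=[N_{K/F}(\gamma)]$. So for all $u\in J(K)$,
\begin{equation}\label{eq:nu}
\nu(xu)=\nu(yu)=0,\qquad\text{and}\qquad xyu=0\iff\nu(u)\in A.
\end{equation}

The first lemma will supply the hypothesis of Proposition \ref{pr:fixed}.

\begin{lemma}\label{le:kernel}
If $N_{K/F}(\gamma)\in F^{\times 2}$, then $\gamma\in K_1^\times K_2^\times K_3^\times$. In particular,
$$\ker\nu\subseteq J(K)^{H_1}+J(K)^{H_2}+J(K)^{H_3}.$$
\end{lemma}

\begin{proof}
Let $N_{K/F}(\gamma)=f^2$ with $f\in F^\times$. For $i=1,2,3$ put $\gamma_i=N_{K/K_i}(\gamma)$. Since $N_{K_i/F}(\gamma_i)=f^2$, we have
$$(\gamma_i+f)^2=\gamma_i\bigl(\operatorname{Tr}_{K_i/F}(\gamma_i)+2f\bigr).$$
Hence $\gamma_i\in F^\times k_i^2$ for some $k_i\in K_i^\times$: take $k_i=\gamma_i+f$ if this is nonzero, and $k_i=1$ otherwise. Now $\gamma_1\gamma_2\gamma_3=\gamma^2f^2$, so the square of $\gamma/(k_1k_2k_3)$ lies in $F$. Thus $\gamma/(k_1k_2k_3)$ has degree at most $2$ over $F$, and so belongs to one of the $K_i$.
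\end{proof}

The second lemma will show that the exceptional summand has at most one relation.

\begin{lemma}\label{le:relation}
If $u,v\in J(K)$ satisfy $xu=yv$, then $(\nu(u),\nu(v))$ is either $(0,0)$ or $([a_1]_F,[a_2]_F)$.
\end{lemma}

\begin{proof}
Write $u=[\gamma]$ and $v=[\delta]$, so that $\gamma\,\sigma_1(\gamma)\,\delta\,\sigma_2(\delta)$ is a square in $K$. Its norms to $K_1$, $K_2$ and $K_3$ are then squares in those fields. These norms are, respectively,
$$N_{K/F}(\gamma)\,N_{K/K_1}(\delta)^2,\qquad N_{K/K_2}(\gamma)^2\,N_{K/F}(\delta),\qquad N_{K/F}(\gamma)\,N_{K/F}(\delta).$$
Hence $\nu(u)\in\langle[a_1]_F\rangle$, $\nu(v)\in\langle[a_2]_F\rangle$ and $\nu(u)+\nu(v)\in\langle[a_1]_F+[a_2]_F\rangle$. The result follows because $[a_1]_F$ and $[a_2]_F$ are independent.
\end{proof}

\section{Proof of Theorem \ref{th:main}}\label{sec:proof}

\begin{proof}[Proof of Theorem \ref{th:main}]
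By Lemma \ref{le:free}, write $J(K)=Y_0\oplus M$ with $Y_0$ free and $xyM=0$. Put
$$M_0=M\cap\ker\nu,\qquad I=xM_0+yM_0.$$
By (\ref{eq:nu}) we have $xM+yM\subseteq M_0$ and $\nu(M)\subseteq A$.

We first choose a vector space complement $U$ to $M_0$ in $M$. Call a pair $(u,v)\in M\times M$ \emph{linked} if
$$xu=yv,\qquad \nu(u)=[a_1]_F,\qquad \nu(v)=[a_2]_F.$$
If a linked pair exists, fix one, say $(u_1,u_2)$, and let $U$ be its span; this is a complement because $\nu$ maps it bijectively onto $A$. If none exists, let $U$ be any complement. In both cases $\nu$ is injective on $U$ and $\dim U\le2$.

\emph{Claim. If $u,v\in U$ are not both zero and $xu+yv\in I$, then a linked pair exists and $(u,v)=(u_1,u_2)$.}

Indeed, write $xu+yv=xm+ym'$ with $m,m'\in M_0$. Then $x(u+m)=y(v+m')$, and the classes $\nu(u+m)=\nu(u)$ and $\nu(v+m')=\nu(v)$ are not both zero. By Lemma \ref{le:relation}, the pair $(u+m,v+m')$ is linked. So we are in the first case, with $\nu(u)=\nu(u_1)$ and $\nu(v)=\nu(u_2)$. Injectivity of $\nu$ on $U$ proves the claim.

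Let $W=xU+yU$. Since $W\subseteq M_0\cap M^G$, the space $X=U\oplus W$ is a submodule of $M$. The claim shows that
$$W\cap I=0,$$
because $xu_1+yu_2=0$. It also shows that the surjection $U\times U\to W$, $(u,v)\mapsto xu+yv$, has kernel $\{0,(u_1,u_2)\}$ if a linked pair exists, and is injective otherwise. In the first case $X$ has basis
$$u_1,\quad u_2,\quad yu_1,\quad xu_1=yu_2,\quad xu_2,$$
so $X\simeq\Omega^{-2}$. In the second case the elements $u,yu,xu$, with $u$ running over a basis of $U$, form a basis of $X$. Then $X$ is $\{0\}$, $\Omega^{-1}$ or $\Omega^{-1}\oplus\Omega^{-1}$.

Since $W\cap I=0$, there is a vector space complement $Y$ to $W$ in $M_0$ that contains $I$. It is a submodule, because $xY+yY\subseteq I\subseteq Y$. From $M=U\oplus W\oplus Y$ we obtain the module decomposition
$$J(K)=Y_0\oplus X\oplus Y.$$
By Lemma \ref{le:kernel}, each element of $Y\subseteq\ker\nu$ is a sum of three elements of $J(K)$ fixed by $H_1$, $H_2$ and $H_3$ respectively. Applying the $G$-equivariant projection onto $Y$ gives $Y=Y^{H_1}+Y^{H_2}+Y^{H_3}$. Proposition \ref{pr:fixed} now decomposes $Y$ as $Y_1\oplus Y_2\oplus Y_3\oplus Y_4\oplus Z_1\oplus Z_2$, with summands of the required types.
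\end{proof}

\section{Some computations of the summand $X$}\label{sec:examples}

The proof identifies the exceptional summand in terms of norms.

\begin{corollary}\label{co:X}
Let $X$ be the module constructed in Section \ref{sec:proof}, and let $r=\dim\bigl(A\cap\nu(J(K))\bigr)$. If $xu=yv$ has a solution in $J(K)$ with $\nu(u)\neq0$, then $X\simeq\Omega^{-2}$. Otherwise $X$ is a direct sum of $r$ copies of $\Omega^{-1}$.
\end{corollary}

\begin{proof}
If $\nu(u)\in A$, then $xyu=0$, so the component of $u$ in the free module $Y_0$ lies in $xY_0+yY_0\subseteq\ker\nu$. Thus projecting $u$ to $M$ does not change $\nu(u)$. It follows that $\dim U=\dim\nu(M)=r$. With Lemma \ref{le:relation}, it also follows that a solution of $xu=yv$ with $\nu(u)\ne0$ projects to a linked pair. Conversely, every linked pair is such a solution.
\end{proof}

\begin{example}
Let $F=\mathbb Q$ and $K=\mathbb Q(\sqrt2,\sqrt{-1})=\mathbb Q(\zeta_8)$. All norms from $K^\times$ are positive, and $N_{K/F}(1-\zeta_8)=2$. So $r=1$, there is no linked pair, and $X\simeq\Omega^{-1}$. This agrees with \cite[Example 6.3]{CMSS}.
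\end{example}

\begin{example}
Let $F=\mathbb Q$ and $K=\mathbb Q(\sqrt7,\sqrt{-1})$. Every norm from $K$ is a sum of two rational squares, while $7$, $-1$ and $-7$ are not. So $r=0$ and $X=\{0\}$. The summand $\F_2$ found in \cite[Example 6.2]{CMSS} is counted here in $Y_4$.
\end{example}

\end{document}
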